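\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\lk}{{\rm Lk}\,}
\newcommand{\isom}{\mathop{\rm Isom}\nolimits}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Almost minimizing maps and fixed points]
{Almost Minimizing Maps and the Fixed-Point Theorem of Izeki and Nayatani}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction.}

A rigidity proof by harmonic maps usually has two parts. One finds an
equivariant map of least energy, and one shows by a Bochner formula that this
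map is of a very special kind. The superrigidity theorems of Corlette
\cite{Cor} and Gromov--Schoen \cite{GroSch} were obtained in this way. When
the source is a simplicial complex, the spectral gaps of its links take over
the role of curvature. This was discovered by Garland \cite{Gar}, and
\.Zuk \cite{Zuk} and Ballmann--\'Swi\c{a}tkowski \cite{BalSwi} deduced
Kazhdan's property (T) from gaps greater than $1/2$.

Wang \cite{Wan1, Wan2} extended the method to actions on a Hadamard space $Y$,
that is, a complete $\cat$ space. He introduced a nonlinear spectral gap
$\lambda_1(\lk x, TC_pY)$ for maps from the link of a vertex $x$ to the
tangent cone at a point $p\in Y$, now called {\em Wang's invariant}. He
obtained a fixed point when these gaps exceed $1/2$, the space $Y$ is locally
compact and the action is reductive. Izeki and Nayatani \cite{IzeNay} showed
that the last two hypotheses can be dropped. The aim of this note is to give a
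short proof of their theorem.

\begin{Main}[{\cite[Theorem 1]{IzeNay}}]\label{main1}
Let a group $\Gamma$ act by automorphisms, properly discontinuously and
cofinitely on a connected simplicial complex $X$ whose vertices have connected
links. Let $Y$ be a Hadamard space, and suppose that for some $C>1/2$,
$$
\lambda_1(\lk x, TC_pY)\geq C
\quad\mbox{for all vertices $x$ of $X$ and all $p\in Y$.}
$$
Then every isometric action of $\Gamma$ on $Y$ has a fixed point.
\end{Main}

The idea is as follows. For an equivariant map $f$, let $L(f)$ be the weighted
$\ell^2$-norm of the lengths of the edges of its image. Cut a small fraction
$s$ off both ends of every edge, move each vertex to the barycenter of the cut
points around it, and reconnect. The cutting saves $2sL(f)$. By the definition
of Wang's invariant, the reconnecting costs at most $2sL(f)/\sqrt{2C}+o(s)$,
which is less unless $L(f)=0$. On the other hand, Ekeland's variational
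principle supplies a map $f$ that cannot be shortened at such a rate. This map
is therefore constant.

Izeki and Nayatani also observed \cite[\S 4]{IzeNay} that their hypothesis can
be relaxed in the manner of \.Zuk. We recover this by cutting unequal
fractions off the two ends of an edge.

\begin{Main}\label{main2}
Theorem \ref{main1} remains true if its hypothesis on Wang's invariant is
replaced by the following: for some $C'>1$,
$$
\lambda_1(\lk x, TC_pY)+\lambda_1(\lk y, TC_qY)\geq C'
$$
for all edges $\{x,y\}$ of $X$ and all $p,q\in Y$.
\end{Main}

Let us compare the argument with the earlier ones. The proof in \cite{IzeNay}
bounds the gradient of the energy from below by means of a first variation
formula and a Bochner formula, and then follows the gradient flow of Jost and
Mayer \cite{Jos, May}. Gromov \cite{Gro} used scaling limits, under a
hypothesis on the limit spaces, and Kondo \cite{Kon} later gave another proof
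by scaling limits; see also Pansu's survey \cite{Pan}. The simplest earlier
proof known to us, and the closest to ours, is that of Oppenheim \cite{Opp},
which develops an idea from \cite[3.11]{Gro}; see \cite[\S 4]{LaaSal} for a
Banach space version. Oppenheim moves each vertex halfway to the barycenter of
its neighbors, shows by Busemann convexity that the energy drops by a fixed
factor, and iterates. Since his steps have a fixed size, he needs a spectral
gap for maps into $Y$ itself. To reach Theorem \ref{main1}, one must add
Wang's comparison between this gap and those of the tangent cones
(\cite{Wan2}, \cite[Proposition 43]{Pan}), which rests on the first variation
formula.

That route thus has two geometric steps, the comparison theorem and the
convexity estimate. Here a single application of the triangle inequality
replaces both. The reason is that Ekeland's principle, which takes the place
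of the iteration, accepts arbitrarily small steps, and to such steps the
hypothesis on tangent cones applies as it stands. We need no first variation
formula, Bochner formula, convexity of the energy, flow or ultralimit.

The energy, the metric on equivariant maps, the counting of orbits and the use
of barycenters all come from the works above. So does the plan of showing that
the energy decreases at a definite rate wherever it is positive. Passing from
such a bound to a zero by Ekeland's principle is a standard device of
variational analysis; see \cite{AzeCor}. What we have not found in the
literature is the deformation by cut points and its combination with this
principle.

The note is arranged as follows. In \S 1 we recall barycenters and tangent
cones, which are needed to state the theorems and are the only material we
quote without proof. In \S 2 we set up the space of equivariant maps. In \S 3
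we prove Theorems \ref{main1} and \ref{main2}, restated there as Theorems
\ref{fixed1} and \ref{fixed2}. The Appendix reproduces the few lines that
prove Ekeland's principle.

\section{Preliminaries on Hadamard spaces}

This section fixes notation; the standard reference is \cite{BriHae}. Let $Y$
be a Hadamard space. All distances in $Y$ and in its tangent cones are written
$d$. Geodesics have constant speed, which may be zero. Any two points of $Y$
are joined by a unique geodesic $[0,1]\longrightarrow Y$.

\begin{Proposition}[{\cite[Lemma 2.5.1]{KorSch}}]
For a nonempty finite family of points $q_i\in Y$ and weights $t_i>0$, the
function $q\mapsto\sum_i t_i\,d(q,q_i)^2$ has a unique minimum point in $Y$.
\end{Proposition}

This point is the {\em barycenter} of the family. Being unique, it is
preserved by isometries.

If $c$ and $c'$ are geodesics issuing from $p\in Y$, then $d(c(s),c'(s))/s$ is
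a nondecreasing function of $s>0$, by the $\cat$ inequality. Its limit as
$s\to0$ is a pseudometric on the set of these geodesics.

\begin{Definition}
The {\em tangent cone} $TC_pY$ is the completion of the associated metric
space. We write $\dot c\in TC_pY$ for the class of $c$.
\end{Definition}

Thus the points $\dot c$ are dense in $TC_pY$, and
\begin{equation}\label{cone}
d(\dot c,\dot c')=\lim_{s\to0}\frac{d(c(s),c'(s))}{s}\leq d(c(1),c'(1)),
\end{equation}
where the inequality applies to geodesics defined on $[0,1]$. By the law of
cosines, $TC_pY$ is the Euclidean cone over the completed space of directions
at $p$, which is the definition used in \cite{IzeNay}. It is a Hadamard space
\cite[Theorem II.3.19]{BriHae}.

\section{Energy of equivariant maps}

In this section we introduce the function to be minimized and the metric space
on which it is defined.

We keep the conventions of \cite{IzeNay}. The complex $X$ is locally finite
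and finite-dimensional, and carries an {\em admissible weight} $m$. This is a
positive function on simplices such that the weight of a non-maximal simplex
is the sum of the weights of the simplices of one dimension higher that
contain it. Automorphisms are required to preserve $m$. Let $\Gamma$ and $X$
be as in Theorem \ref{main1}. Then the stabilizers $\Gamma_x$ of vertices are
finite, and there is a finite set $\F$ of representatives for the orbits of
$\Gamma$ in the vertex set $X(0)$. We fix a homomorphism
$\rho:\Gamma\longrightarrow\isom(Y)$.

We first discard the trivial cases. We may assume that $Y$ has more than one
point. If a vertex or an edge of $X$ lies in no triangle, then $X$ is a single
vertex or a single edge, because $X$ and its links are connected. In that case
$\Gamma$ is finite and fixes the barycenter of any of its orbits in $Y$. So we
may also assume that every vertex and every edge lies in a triangle.

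Once a vertex $x$ is given, $\sum_y$ denotes a sum over the vertices of
$\lk x$, and $\sum_{(y,z)}$ a sum over the ordered edges of $\lk x$. For every
function $w$ on the vertices of $\lk x$, admissibility gives
\begin{equation}\label{weight}
\sum_{(y,z)}m(x,y,z)\,w(y)=\sum_y m(x,y)\,w(y).
\end{equation}
For a $\Gamma$-invariant real function $u$ on the ordered triangles of $X$,
put
$$
\|u\|^2=\sum_{x\in\F}\frac1{|\Gamma_x|}\sum_{(y,z)}m(x,y,z)\,u(x,y,z)^2.
$$
This is a weighted $\ell^2$-norm. Inside $\|\cdot\|$, the letters $x,y,z$
always stand for the first, second and third vertex of the triangle. The next
lemma is the usual counting of orbits; compare \cite[Lemma 1.3]{BalSwi} and
\cite[Lemma 2.2]{IzeNay}.

\begin{Lemma}\label{symmetry}
Permuting the three arguments of $u$ does not change $\|u\|$.
\end{Lemma}

\begin{proof}
Each orbit of ordered triangles has a member $t$ whose first vertex $x$ is in
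$\F$. Its members with first vertex in $\F$ then form the set $\Gamma_x t$,
which has $|\Gamma_x|/|\Gamma_t|$ elements. Hence $\|u\|^2$ is the sum of
$m(t)u(t)^2/|\Gamma_t|$ over all orbits $\Gamma t$. A permutation of the three
vertices permutes the orbits and changes neither $m(t)$ nor $\Gamma_t$.
\end{proof}

\begin{Definition}
Let $\M$ be the set of maps $f:X(0)\longrightarrow Y$ with
$f(\gamma x)=\rho(\gamma)f(x)$ for all $\gamma$ and $x$. For $f,g\in\M$, set
$$
L(f)=\|d(f(x),f(y))\|,\qquad D(f,g)=\|d(f(x),g(x))\|.
$$
\end{Definition}

The energy of $f$ in the sense of \cite{IzeNay} is $L(f)^2/2$.

\begin{Lemma}\label{space}
$(\M,D)$ is a nonempty complete metric space, and $L$ is continuous on it. If
$L(f)=0$ for some $f\in\M$, then $\rho(\Gamma)$ has a fixed point.
\end{Lemma}

\begin{proof}
For $x\in\F$, choose a point of $Y$ fixed by the finite group
$\rho(\Gamma_x)$, such as the barycenter of an orbit. Any such choice extends
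to a unique element of $\M$, and every element arises in this way. So $\M$ is
a finite product of nonempty closed subsets of $Y$, and $D$ is a weighted
product metric. This proves the first sentence. If $L(f)=0$, then $f$ takes
the same value at the two ends of every edge. As $X$ is connected, $f$ is
constant, and its value is a fixed point.
\end{proof}

\section{Almost minimizing maps and fixed-point theorems}

In this section we recall Wang's invariant and Ekeland's principle, and then
prove the two theorems.

\begin{Definition}[\cite{Wan2}]
For a vertex $x$ and a Hadamard space $T$, {\em Wang's invariant} is
$$
\lambda_1(\lk x,T)=\inf_\varphi
\frac{\frac12\sum_{(y,z)}m(x,y,z)\,d(\varphi(y),\varphi(z))^2}
{\sum_y m(x,y)\,d(\overline\varphi,\varphi(y))^2}.
$$
Here $\varphi$ runs over the nonconstant maps from the vertices of $\lk x$ to
$T$, and $\overline\varphi$ is the barycenter of the points $\varphi(y)$ with
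weights $m(x,y)$.
\end{Definition}

We shall use it in the following form.

\begin{Lemma}\label{local}
Suppose that $\lambda_1(\lk x,TC_pY)\geq\lambda>0$. For each vertex $y$ of
$\lk x$, let $c_y:[0,1]\longrightarrow Y$ be a geodesic issuing from $p$. Let
$b_s$ be the barycenter of the points $c_y(s)$ with weights $m(x,y)$. Then
$$
\limsup_{s\to0}\sum_y m(x,y)\frac{d(b_s,c_y(s))^2}{s^2}
\leq\frac1{2\lambda}\sum_{(y,z)}m(x,y,z)\,d(c_y(1),c_z(1))^2.
$$
\end{Lemma}

\begin{proof}
Let $c$ be any geodesic issuing from $p$. Replacing $b_s$ by $c(s)$ cannot
decrease the sum on the left, so the left-hand side is at most
$\sum_y m(x,y)\,d(\dot c,\dot c_y)^2$. By density, the same holds with
$\dot c$ replaced by any point of $TC_pY$. Take the barycenter of
$\varphi(y)=\dot c_y$, and apply the definition of $\lambda_1$ and then the
inequality in \eqref{cone}.
\end{proof}

\begin{Proposition}[Ekeland \cite{Eke1}]\label{ekeland}
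Let $L\geq0$ be a continuous function on a nonempty complete metric space
$(\M,D)$, and let $\e>0$. Then there is an $f\in\M$ such that
\begin{equation}\label{almost}
L(f)\leq L(g)+\e D(f,g)\quad\mbox{for all $g\in\M$.}
\end{equation}
\end{Proposition}

\begin{Theorem}\label{fixed1}
Let $X$, $\Gamma$ and $\rho$ be as in \S 2. If
$\lambda_1(\lk x,TC_pY)\geq C>1/2$ for all $x\in X(0)$ and $p\in Y$, then
$\rho(\Gamma)$ has a fixed point in $Y$.
\end{Theorem}

\begin{proof}
Since $2C>1$, we can choose $\e>0$ with
\begin{equation}\label{choice}
\frac{2+\e}{\sqrt{2C}}<2-\e.
\end{equation}
Take $f\in\M$ satisfying \eqref{almost}. By Lemma \ref{space}, it is enough to
show that $L(f)=0$.

For an ordered edge $(x,y)$, let $c_{xy}:[0,1]\longrightarrow Y$ be the
geodesic from $f(x)$ to $f(y)$. For $0<s\leq1/2$, let $f_s(x)$ be the
barycenter of the points $c_{xy}(s)$ with weights $m(x,y)$, where $y$ runs
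over the neighbors of $x$. Geodesics and barycenters are unique, so
$f_s\in\M$. Put
$$
r_s(x,y)=d(f_s(x),c_{xy}(s)),\qquad R_s=\|r_s(x,y)\|.
$$
The cut points $c_{xy}(s)$ and $c_{yx}(s)$ lie on one segment, at distance
$(1-2s)\,d(f(x),f(y))$ from each other. By the triangle inequality,
\begin{align*}
d(f_s(x),f_s(y))&\leq r_s(x,y)+(1-2s)\,d(f(x),f(y))+r_s(y,x),\\
d(f(x),f_s(x))&\leq s\,d(f(x),f(y))+r_s(x,y).
\end{align*}
Taking norms and using Lemma \ref{symmetry}, we get
$$
L(f_s)\leq(1-2s)L(f)+2R_s,\qquad D(f,f_s)\leq sL(f)+R_s.
$$
Hence \eqref{almost}, with $g=f_s$, gives
\begin{equation}\label{lower}
(2-\e)\,L(f)\leq(2+\e)\,\frac{R_s}{s}.
\end{equation}

Now apply Lemma \ref{local} at each $x\in\F$, with $p=f(x)$, $c_y=c_{xy}$ and
$\lambda=C$. Divide by $|\Gamma_x|$ and add. By \eqref{weight} and Lemma
\ref{symmetry}, the result is
\begin{equation}\label{upper}
\limsup_{s\to0}\frac{R_s}{s}\leq\frac{\|d(f(y),f(z))\|}{\sqrt{2C}}
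=\frac{L(f)}{\sqrt{2C}}.
\end{equation}
Together, \eqref{choice}, \eqref{lower} and \eqref{upper} force $L(f)=0$.
\end{proof}

This completes the proof of Theorem \ref{main1}. For Theorem \ref{main2}, we
let the fraction cut off at a vertex be proportional to its spectral gap.

\begin{Theorem}\label{fixed2}
Let $X$, $\Gamma$ and $\rho$ be as in \S 2, and put
$\lambda(x)=\inf_{p\in Y}\lambda_1(\lk x,TC_pY)$. If
$\lambda(x)+\lambda(y)\geq C'>1$ for all edges $\{x,y\}$, then $\rho(\Gamma)$
has a fixed point in $Y$.
\end{Theorem}

\begin{proof}
The function $\lambda$ is finite and $\Gamma$-invariant, so it has a maximum
$\Lambda>0$. Choose $\e>0$ with $4\e\Lambda<C'-1$, take $f$ satisfying
\eqref{almost}, and define $c_{xy}$ as before. For small $s>0$, let $f_s(x)$
be the barycenter of the points $c_{xy}(s\lambda(x))$ with weights $m(x,y)$.
Again $f_s\in\M$. Define $a_s(x,y)$ by
$$
d\bigl(f_s(x),c_{xy}(s\lambda(x))\bigr)=s\lambda(x)\,a_s(x,y),
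$$
with $a_s(x,y)=0$ if $\lambda(x)=0$. The triangle inequality bounds
$d(f_s(x),f_s(y))$ by
$$
s\lambda(x)\,a_s(x,y)+\bigl(1-s\lambda(x)-s\lambda(y)\bigr)\,d(f(x),f(y))
+s\lambda(y)\,a_s(y,x).
$$
This is a convex combination of three numbers, so its square is at most the
same combination of their squares. Summing, and using Lemmas \ref{symmetry}
and \ref{local} as above, we obtain
\begin{align*}
L(f_s)^2&\leq(1-C's)\,L(f)^2+2s\,\|\lambda(x)^{1/2}a_s(x,y)\|^2\\
&\leq\bigl(1-(C'-1)s\bigr)\,L(f)^2+o(s).
\end{align*}
Comparing the barycenter $f_s(x)$ with the point $f(x)$ shows that
$\|\lambda(x)a_s(x,y)\|\leq\Lambda L(f)$. Therefore
$$
D(f,f_s)\leq s\Lambda L(f)+s\,\|\lambda(x)a_s(x,y)\|\leq2s\Lambda L(f),
$$
and \eqref{almost} gives $L(f_s)^2\geq(1-4\e\Lambda s)\,L(f)^2$ for small $s$.
Letting $s\to0$, we find $(C'-1)L(f)^2\leq4\e\Lambda L(f)^2$. So $L(f)=0$, and
Lemma \ref{space} applies.
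\end{proof}

\section{Appendix. Ekeland's variational principle}

For completeness we give the standard proof of Proposition \ref{ekeland}; see
\cite{Eke2}. For $f\in\M$, let
$$
S(f)=\{g\in\M\mid L(g)+\e D(f,g)\leq L(f)\}.
$$
This set is closed and contains $f$. By the triangle inequality, $g\in S(f)$
implies $S(g)\subset S(f)$. Starting from any $f_0$, choose
$f_{n+1}\in S(f_n)$ with $L(f_{n+1})\leq\inf_{S(f_n)}L+2^{-n}$. Every
$g\in S(f_{n+1})$ then satisfies
$$
\e D(f_{n+1},g)\leq L(f_{n+1})-L(g)\leq2^{-n}.
$$
By completeness, the nested closed sets $S(f_n)$ have exactly one common point
$f$. Since $S(f)\subset S(f_n)$ for all $n$, we have $S(f)=\{f\}$, which gives
\eqref{almost}. \qed

\end{document}
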